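# The binomial formula for rectangular colors of double twist knots

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Habiro's formula for the colored Jones polynomial of the figure-eight knot,
$$J_k(4_1)=\sum_{j=0}^k\ \prod_{i=0}^{j-1}\{v^{k+2+i}\}\{v^{k-i}\},\qquad \{y\}=y-y^{-1},$$
is a Newton interpolation series in the color $k$. Kononov and Morozov [KM], Morozov [Mo1], and Kameyama, Nawata, Tao and Zhang [KNTZ] have conjectured a generalization of it to the HOMFLY-PT polynomial of any double twist knot, colored by any rectangular Young diagram. In this paper we prove the conjecture, together with orthogonal and symplectic analogues.

We use $\kappa,\lambda,\mu,\nu$ for partitions, and $\subseteq$ for inclusion of diagrams. We write $\mu\le\nu$ if $\mu_1+\dots+\mu_i\le\nu_1+\dots+\nu_i$ for all $i$. With products over $(i,j)\in\nu$, put $n(\nu)=\sum(i-1)\nu_i$ and
$$T_\nu=\prod q^{j-1}t^{1-i},\qquad (y)_\nu=\prod(1-yq^{j-1}t^{1-i}),$$
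$$c_\nu=\prod(1-q^{\nu_i-j}t^{\nu'_j-i+1}),\qquad c'_\nu=\prod(1-q^{\nu_i-j+1}t^{\nu'_j-i}).$$

We consider the following Lie algebras $\mathfrak g$ and simple modules $V$, where $k\ge0$ is arbitrary.

| case | $\mathfrak g$ | highest weight of $V$ | $r$ | $t$ | $s$ |
|---|---|---|---|---|---|
| A | $\mathfrak{sl}_N,\ N\ge2r$ | $(k^r)$ | any | $q$ | $q^{(N-2r+1)/2}$ |
| B | $\mathfrak{so}_N,\ N\ge5$ | $(k)$ | $2$ | $q^{(N-4)/2}$ | $q^{1/2}$ |
| C | $\mathfrak{sp}_{2r}$ | $(k^r)$ | any | $q^{1/2}$ | $q^{1/2}$ |

Here $q=v^2$ is an indeterminate, long roots have squared length $2$, and modules are type 1 modules for $U_v(\mathfrak g)$ over a field containing the necessary roots of $q$. Put
$$u=st^{r-1},\qquad \sigma=qu^2,\qquad \bar\mu=(q^{\mu_1}t^{r-1}s,\ q^{\mu_2}t^{r-2}s,\ \dots,\ q^{\mu_r}s).$$

Let $\Lambda$ be the set of partitions contained in $(k^r)$. The modules $V\otimes V^*$ and $V^*\otimes V$ are multiplicity free, with self-dual summands $W_\mu$, $\mu\in\Lambda$. We therefore identify their endomorphisms with functions on $\Lambda$. Write $d_V,d_\mu$ for the quantum dimensions of $V,W_\mu$, and $\delta_\mu$ for the delta function at $\mu$. A quarter turn of diagrams defines a map
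$$\mathcal R:\operatorname{End}(V\otimes V^*)\to\operatorname{End}(V^*\otimes V),\qquad \mathcal Rf=(\mathrm{ev}\otimes1\otimes1)(1\otimes f\otimes1)(1\otimes1\otimes\mathrm{coev}).$$

**Definition:** The "Racah functions" are $\phi_\lambda=(d_V/d_\lambda)\,\mathcal R\delta_\lambda$.

Up to the factor $\sqrt{d_\lambda d_\mu}/d_V$, the array $\phi_\lambda(\mu)$ is the exclusive Racah matrix $\bar S$ of the physics literature. Our first result expresses it in terms of Okounkov's $BC_r$-type interpolation polynomials $I_\nu(x;q,t,s)$, which are recalled in Lemma 2.1.

**1.1. Theorem.** *For $\lambda,\mu\in\Lambda$ we have*
$$\phi_\lambda(\mu)=\sum_{\nu\subseteq\lambda,\ \nu\subseteq\mu}\frac{I_\nu(\bar\lambda)I_\nu(\bar\mu)}{Z_\nu},\qquad 
Z_\nu=\frac{c'_\nu}{\sigma^{|\nu|}T_\nu^2c_\nu}\,(t^r)_\nu(su)_\nu(q^{-k})_\nu(\sigma q^k)_\nu .$$
*Moreover $\phi_\lambda(\mu)=K_\lambda(\bar\mu)/K_\lambda(\bar0)$, where $K_\lambda$ is the Koornwinder polynomial with parameters $q,t$ and $(s,\,s,\,q^{-k}/u,\,q^{k+1}u)$.*

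Let $P_\nu(y;q,t)$ be the Macdonald polynomial, and put $P^\circ_\nu=t^{n(\nu)}P_\nu/c'_\nu$.

**Definition:** The $(q,t)$-binomial coefficients are given by
$$P^\circ_\nu(y)\prod_i\frac1{(y_i;q)_\infty}=\sum_{\kappa\supseteq\nu}\binom\kappa\nu P^\circ_\kappa(y).$$

This is Lassalle's form [L] of the coefficients of [O1]. They are special values of interpolation Macdonald polynomials, and do not depend on the number of variables.

**Definition:** For $m\in\mathbb Z$, the "twist coefficients" are $F^{(m)}_\nu=(B^m)_{\nu0}$, where $B$ is the triangular matrix
$$B_{\kappa\nu}=(-1)^{|\kappa|-|\nu|}\,\sigma^{|\kappa|}\,T_\kappa T_\nu\binom\kappa\nu .$$

They depend on $q,t,\sigma$ only. We shall see that $F^{(1)}_\nu=(-\sigma)^{|\nu|}T_\nu$ and $F^{(-1)}_\nu=1$. The full twist acts on $W_\mu$ by $\theta(\mu)=\sigma^{|\mu|}T_\mu^2$, and its powers have the following expansion.

**1.2. Theorem.** $\displaystyle\ \theta(\mu)^m=\sum_{\nu\subseteq\mu}F^{(m)}_\nu\,\frac{t^{n(\nu)}}{u^{|\nu|}c'_\nu}\,I_\nu(\bar\mu)$.

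The double twist knot $\mathcal K_{l,m}$ is the boundary of the plumbing of two unknotted annuli with $l$ and $m$ full twists. Thus $\mathcal K_{1,1}$ is a trefoil and $\mathcal K_{1,-1}$ is the figure-eight knot. Let $J_V$ be the Reshetikhin–Turaev invariant of zero-framed knots, normalized to be $1$ on the unknot. Our main result is:

**1.3. Theorem.** *In each of the three cases,*
$$J_V(\mathcal K_{l,m})=\sum_{\nu\in\Lambda}F^{(l)}_\nu F^{(m)}_\nu\,\frac{q^{|\nu|}\,t^{2n(\nu)}}{\sigma^{2|\nu|}\,T_\nu^2\,c_\nu c'_\nu}\,(t^r)_\nu(su)_\nu(q^{-k})_\nu(\sigma q^k)_\nu .$$

Case A gives the conjectured formula. Write $H_{(k^r)}$ for the reduced colored HOMFLY-PT polynomial in the variables $a,v$, and $h(i,j)$ for the hook length.

**1.4. Corollary.** *For all $k,r,l,m$, with $t=q=v^2$ and $\sigma=a^2$ in the twist coefficients,*
$$H_{(k^r)}(\mathcal K_{l,m})=\sum_{\nu\subseteq(k^r)}\frac{F^{(l)}_\nu F^{(m)}_\nu}{F^{(1)}_\nu}\prod_{(i,j)\in\nu}\frac{\{v^{r+j-i}\}\{v^{k-j+i}\}}{\{v^{h(i,j)}\}^2}\,\{av^{k+j-i}\}\{av^{-r+j-i}\}.$$

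For the figure-eight knot the factor in front of the product is $1$. Case B determines the Kauffman polynomials of double twist knots for all one-row colors.

The entries of $B$ are rational functions, but the twist coefficients have no denominators.

**1.5. Theorem.** *For independent $q,t,\sigma$ we have $F^{(m)}_\nu\in\mathbb Z[q^{\pm1},t^{\pm1},\sigma^{\pm1}]$.*

Theorem 1.1 also gives explicit formulas for all two-bridge knots and for the Borromean rings. These are stated in Section 6.

For $\mathfrak{sl}_2$, Theorem 1.1 goes back to Kirillov and Reshetikhin [KR], and Theorem 1.3 to Habiro [H] and Masbaum [Ma]. For one-row colors, Corollary 1.4 was proved by Kawagoe [Ka] for twist knots and by Chen, Liu and Zhu [CLZ] in general. We know of no earlier proof for rectangles with $k,r>1$. Morozov [Mo2] related the conjecture to a triangular factorization of $\bar S$. Beliakova and Gorsky [BG] used interpolation Macdonald polynomials to establish cyclotomic expansions for $\mathfrak{gl}_N$ and arbitrary knots, with coefficients that are not explicit. Formulas for one-row colors of $\mathfrak{so}_N$ were proposed in [WYZN]. We do not treat non-rectangular colors, or the homological refinements proposed in [KNTZ].

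Our method is the reciprocity argument of Okounkov [O1], in the form given by Sahi [S1]. There, a polynomial of degree $d$ in the Cherednik operators, evaluated at a base point, reaches only grid points of size at most $d$. Comparing this with the vanishing of the interpolation polynomials produces the binomial formula, and an evaluation fixes the constants. Here the Cherednik operators are replaced by loops around two strands of the knot. The sum in Theorem 1.1 has the shape of Okounkov's binomial formula for Koornwinder polynomials [O2]; the new point is that it computes the Racah matrix. Theorem 1.2 is closely related to summations of Rains [R], and we prove it by commutation relations of the kind used in [GHT].

## 2. Preliminaries

Let $m_\nu(x)$ be the sum of the distinct monomials obtained from $x_1^{\nu_1}\cdots x_r^{\nu_r}$ by permuting and inverting variables. We write $m_1$ for $m_{(1)}$. Since $m_1(\bar\mu)=\sum_i(q^{\xi_i}+q^{-\xi_i})$ with $\xi_1>\dots>\xi_r>0$, the values $m_1(\bar\mu)$ are distinct. A Laurent polynomial $f$ defines the function $\mu\mapsto f(\bar\mu)$ on $\Lambda$, which we also call $f$. Put
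$$c^+_\nu=\prod_{(i,j)\in\nu}(1-q^{\nu_i+j-1}t^{2-\nu'_j-i}u^2).$$
In our three cases $c_\nu,c'_\nu,c^+_\nu$ are all nonzero.

**2.1. Lemma.** ([O2], [R]) *For each $\nu$ with at most $r$ parts there is a Laurent polynomial $I_\nu$ such that*

1) *$I_\nu=m_\nu+$ a combination of the $m_\mu$ with $\mu<\nu$, and its homogeneous component of degree $|\nu|$ is $P_\nu(x;q,t)$;*
2) *$I_\nu(\bar\mu)=0$ unless $\nu\subseteq\mu$;*
3) *$I_\nu(\bar\nu)=(qu)^{-|\nu|}\,t^{n(\nu)}q^{-2n(\nu')}\,c'_\nu c^+_\nu$.*

Okounkov's tableau formula shows that $I_\nu$ is regular at our values of the parameters. By 2) and 3), the $I_\nu$ with $\nu\in\Lambda$ form a basis of the functions on $\Lambda$.

Put $\zeta=q^{-k}/u$, and let $\tau_i$ be the operator $x_i\mapsto qx_i$. Koornwinder's operator for the parameters $(s,s,\zeta,q/\zeta)$ is
$$\mathcal D=\sum_i\Phi_i(x)(\tau_i-1)+\Phi_i(x^{-1})(\tau_i^{-1}-1),$$
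$$\Phi_i(x)=\frac{(1-sx_i)^2(1-\zeta x_i)(1-qx_i/\zeta)}{(1-x_i^2)(1-qx_i^2)}\prod_{j\ne i}\prod_\pm\frac{1-tx_ix_j^{\pm1}}{1-x_ix_j^{\pm1}}.$$

**2.2. Lemma.** ([Ko]; [vD], [S2], [R])

1) *$\mathcal Dm_\nu=u\,(m_1(\bar\nu)-m_1(\bar0))\,m_\nu+$ a combination of the $m_\mu$ with $\mu<\nu$.*
2) *The eigenfunction $K_\nu=m_\nu+(\text{lower terms})$ satisfies*
$$K_\nu(\bar0)=\frac{t^{n(\nu)}\,(t^r)_\nu(su)_\nu(q^{-k})_\nu(\sigma q^k)_\nu}{u^{|\nu|}\,c_\nu c^+_\nu}.$$

These are specializations of the results for generic parameters. The specialization is legitimate because the eigenvalues in 1) remain distinct.

We turn to the modules. Let $\gamma_1,\dots,\gamma_r$ be the following orthogonal long roots: $e_i-e_{N+1-i}$ in case A, $e_1+e_2$ and $e_1-e_2$ in case B, and $2e_i$ in case C. The highest weight of $W_\mu$ is $\underline\mu=\sum\mu_i\gamma_i$. This decomposition of $V\otimes V^*$ is classical; see [Ok] for cases A and C, while case B is the Newell–Littlewood rule for two one-row diagrams.

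We have $q^{(\rho,\gamma_i)/2}=st^{r-i}$. With $x=\bar\mu$, the numbers $q^{(e_j,\,\underline\mu+\rho)}$ are
$$\begin{aligned}
&\text{A:}\quad x_1,\dots,x_r,\quad q^{(N+1)/2-j}\ \ (r<j\le N-r),\quad x_r^{-1},\dots,x_1^{-1};\\
&\text{B:}\quad x_1x_2,\ \ x_1/x_2,\quad q^{N/2-j}\ \ (3\le j\le N/2);\\
&\text{C:}\quad x_1,\dots,x_r .
\end{aligned}\tag{$*$}$$

We use the graphical calculus of ribbon categories [T], and three standard facts.

- The twist acts on $W_\mu$ by $q^{(\underline\mu,\,\underline\mu+2\rho)/2}$. By the formula for $(\rho,\gamma_i)$, this is $\theta(\mu)$.
- A loop colored by a module $U$ and encircling $W_\mu$ acts by $\chi_U(\mu)=\sum_\eta q^{(\eta,\,\underline\mu+\rho)}$, where $\eta$ runs over the weights of $U$ with multiplicity.
- With $[y]=y^{1/2}-y^{-1/2}$, the quantum dimension $d_\mu$ is a constant multiple of $\prod_{\alpha>0}[q^{(\alpha,\,\underline\mu+\rho)}]$.

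Define a bilinear form on functions on $\Lambda$ by
$$\langle f,g\rangle=d_V^{-1}\operatorname{tr}_q(\mathcal Rf\circ g)=d_V^{-1}\sum_\mu d_\mu\,(\mathcal Rf)(\mu)\,g(\mu).$$

**2.3. Lemma.**

1) *$\mathcal R^2=1$, and the form is symmetric and nondegenerate.*
2) *$\langle\phi_\lambda,g\rangle=g(\lambda)$ for all $g$.*
3) *$\phi_\lambda(\mu)=\phi_\mu(\lambda)$ and $\phi_\lambda(0)=1$.*
4) *$\sum_\mu d_\mu\phi_\lambda(\mu)\phi_\kappa(\mu)=\delta_{\lambda\kappa}\,d_V^2/d_\lambda$.*

*Proof:* The diagram automorphism $-w_0$ gives a ribbon autoequivalence which takes $V$ to $V^*$ and fixes each $W_\mu$. So the quarter turn from $\operatorname{End}(V^*\otimes V)$ to $\operatorname{End}(V\otimes V^*)$ has the same matrix as $\mathcal R$. A half turn is transposition. It fixes the projection onto $W_\mu$, since $W_\mu$ is self-dual and has multiplicity one. Thus $\mathcal R^2=1$.

The diagram of $\operatorname{tr}_q(\mathcal Rf\circ g)$ consists of two coupons on a sphere joined by four strands. Turning one coupon is isotopic to turning the other, so this trace equals $\operatorname{tr}_q(f\circ\mathcal Rg)$. This proves 1).

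Part 2) follows from $\mathcal R\phi_\lambda=(d_V/d_\lambda)\delta_\lambda$. Next, $\phi_\lambda(\mu)=d_V^2\langle\delta_\lambda,\delta_\mu\rangle/(d_\lambda d_\mu)$ is symmetric. Since $\mathcal R1=\mathrm{coev}\circ\mathrm{ev}=d_V\delta_0$, we have $\phi_0=1$, and 3) follows. Finally the sum in 4) equals $(d_V^2/d_\lambda)\langle\delta_\lambda,\phi_\kappa\rangle$, and we apply 2). ∎

**2.4. Lemma.** $J_V(\mathcal K_{l,m})=\langle\theta^l,\theta^m\rangle$.

*Proof:* The two edges of a band are oppositely oriented, and $m$ full twists of the band act on them by $\theta^m$. So the boundary of a twisted annulus is the trace closure of $\theta^m$. Plumbing a second annulus across a square of the band replaces the two edges of that square by the tangle of the second annulus, turned through a right angle. The resulting diagram has value $\operatorname{tr}_q(\mathcal R\theta^l\circ\theta^m)$. Its framing is that of the Seifert surface, which is zero. ∎

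## 3. Evaluation

In this section we show that $\mathcal D$ acts on functions on $\Lambda$, and that it is self-adjoint for the weights $d_\mu$.

**3.1. Lemma.** *Let $\mu\in\Lambda$, and let $\epsilon_i$ be the $i$-th unit vector.*

1) *$\Phi_i(\bar\mu)=0$ if $\mu+\epsilon_i\notin\Lambda$, and $\Phi_i(\bar\mu^{-1})=0$ if $\mu-\epsilon_i\notin\Lambda$.*
2) *If $\lambda=\mu+\epsilon_i\in\Lambda$, then $d_\mu\Phi_i(\bar\mu)=d_\lambda\Phi_i(\bar\lambda^{-1})$.*

*Proof:* The only denominator which can vanish at $x=\bar\mu$ is $1-qx_r^{-2}$ in $\Phi_r(x^{-1})$, when $s^2=q$ and $\mu_r=0$. It cancels against one of the two factors $1-s/x_r$.

For 1), we have $\zeta x_1=1$ if $\mu_1=k$, we have $tx_{i+1}/x_i=1$ if $\mu_i=\mu_{i+1}$, and we have $s/x_r=1$ if $\mu_r=0$. In each case the required factor vanishes.

For 2), when $p=q^{(b+1)/2}$ with $b\ge0$ an integer, put $G_p(y)=\prod_{c=1}^b[q^cy/p]$. Then
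$$G_p(y^{-1})=\pm G_p(y),\qquad G_p(qy)/G_p(y)=[py]/[qy/p].$$
Both $s$ and $t$ have this form. Substituting $(*)$ into the dimension formula, we find in each case that $d_\mu$ is a constant multiple of
$$\prod_i[x_i^2]\,G_s(x_i)^2\ \prod_{i<j}\prod_\pm[x_ix_j^{\pm1}]\,G_t(x_ix_j^{\pm1}),\qquad x=\bar\mu .$$
Hence
$$\frac{d_\lambda}{d_\mu}=\frac{[q^2x_i^2]}{[x_i^2]}\,\frac{[sx_i]^2}{[qx_i/s]^2}\ \prod_{j\ne i}\prod_\pm\frac{[qx_ix_j^{\pm1}]\,[tx_ix_j^{\pm1}]}{[x_ix_j^{\pm1}]\,[qx_ix_j^{\pm1}/t]}.$$
This is also $\Phi_i(\bar\mu)/\Phi_i(\bar\lambda^{-1})$. Indeed the factors containing $\zeta$ contribute $[\zeta x_i][qx_i/\zeta]$ to both numerator and denominator, and the others give the displayed expression. ∎

**3.2. Lemma.** *The operator $\mathcal D$ acts on functions on $\Lambda$, and is self-adjoint for the form $\sum_\mu d_\mu f(\mu)g(\mu)$. Moreover $I_\nu(\bar\nu)K_\nu(\bar0)=Z_\nu$.*

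*Proof:* The first two assertions are parts 1) and 2) of Lemma 3.1. The last follows on multiplying the values in Lemmas 2.1 and 2.2, since $qu^2=\sigma$ and $t^{2n(\nu)}q^{-2n(\nu')}=T_\nu^{-2}$. ∎

## 4. Reciprocity

In this section we prove Theorem 1.1. The following lemma takes the place of the degree estimate for Cherednik operators in [S1].

**4.1. Lemma.** *If $\nu,\mu\in\Lambda$, then $(\mathcal RI_\nu)(\mu)=0$ unless $\mu\le\nu$.*

*Proof:* The diagram of $\chi_U$ consists of two vertical strands and a loop around both. A vertical line between the strands meets only the loop, and meets it twice. After a quarter turn this line is horizontal, so $\mathcal R\chi_U$ factors through a module isomorphic to $U\otimes U^*$. Thus
$$(\mathcal R\chi_U)(\mu)\ne0\ \Longrightarrow\ W_\mu\text{ occurs in }U\otimes U^*.\tag{$**$}$$

We choose modules $U_1,\dots,U_r$. In cases A and C, let $U_j$ have the character of the $j$-th exterior power of the vector module. In case B, let $U_2$ be the vector module and $U_1$ the spin module (the sum of the two half-spin modules if $N$ is even). They have two properties.

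- For each weight $\eta$ of $U_j$, the numbers $(\eta,\gamma_1),\dots,(\eta,\gamma_r)$ lie in $\{0,\pm1\}$, and at most $j$ of them are nonzero.
- By $(*)$, $\chi_{U_j}$ is a nonzero multiple of $m_{(1^j)}$ plus a combination of the $m_{(1^i)}$ with $i<j$.

For a partition $\kappa$, let $U^\kappa=\bigotimes_jU_j^{\otimes(\kappa_j-\kappa_{j+1})}$. By the second property, $\chi_{U^\kappa}$ is a nonzero multiple of $m_\kappa$ plus lower terms. So $I_\nu$ is a combination of the $\chi_{U^\kappa}$ with $\kappa\le\nu$.

By the first property, every weight $\eta$ of $U^\kappa\otimes(U^\kappa)^*$ satisfies
$$(\eta,\gamma_1+\dots+\gamma_i)\le2(\kappa_1+\dots+\kappa_i).$$
For $\eta=\underline\mu$ this says that $\mu\le\kappa$. The lemma now follows from $(**)$. ∎

**4.2. Lemma.** *For $\nu,\kappa\in\Lambda$ we have $\langle I_\nu,I_\kappa\rangle=\delta_{\nu\kappa}Z_\nu$.*

*Proof:* Suppose that $\langle I_\nu,I_\kappa\rangle\ne0$. Then $\mathcal RI_\nu$ and $I_\kappa$ are both nonzero at some $\mu$. By Lemmas 4.1 and 2.1 we have $\kappa\subseteq\mu\le\nu$, and so $\kappa\le\nu$. Since the form is symmetric, we also have $\nu\le\kappa$. Thus the basis $I_\nu$ is orthogonal.

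Put $Z'_\nu=\langle I_\nu,I_\nu\rangle$, which is nonzero by nondegeneracy. Expanding $\phi_\lambda$ in this basis and using 2) of Lemma 2.3, we get
$$\phi_\lambda=\sum_{\nu\subseteq\lambda}\frac{I_\nu(\bar\lambda)}{Z'_\nu}\,I_\nu .\tag{$\dagger$}$$
In particular $\phi_\lambda$ is $I_\lambda(\bar\lambda)/Z'_\lambda$ times $m_\lambda$, plus lower terms.

By Lemma 2.2, $\mathcal D$ is therefore triangular in the basis $\phi_\lambda$, with diagonal entries $u(m_1(\bar\lambda)-m_1(\bar0))$. This basis is orthogonal for the weights $d_\mu$, with nonzero norms, by 4) of Lemma 2.3. Since $\mathcal D$ is self-adjoint for these weights, it is diagonal. Its eigenvalues are distinct, so comparison of leading terms gives
$$\phi_\lambda=\frac{I_\lambda(\bar\lambda)}{Z'_\lambda}\,K_\lambda .\tag{$\ddagger$}$$
Evaluating at $\mu=0$, and using $\phi_\lambda(0)=1$ and Lemma 3.2, we get $Z'_\lambda=I_\lambda(\bar\lambda)K_\lambda(\bar0)=Z_\lambda$. ∎

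*Proof:* (of Theorem 1.1) The two assertions are $(\dagger)$ and $(\ddagger)$, with $Z'=Z$. ∎

## 5. The binomial formula

We now prove Theorems 1.2 and 1.3. Let $\mathcal S$ be the algebra of symmetric power series in $y_1,\dots,y_r$, and let $\tau_i$ now act by $y_i\mapsto qy_i$. Put
$$A_i^\pm=\prod_{j\ne i}\frac{t^{\pm1}y_i-y_j}{y_i-y_j},\qquad D^\pm=\sum_iA_i^\pm\tau_i^{\pm1},\qquad M^\pm=\sum_iy_iA_i^\pm\tau_i^{\pm1}.$$
By [M], Chapter VI, $D^\pm$ acts on $P_\nu$ by $\sum_i(q^{\nu_i}t^{r-i})^{\pm1}$.

Let $p$ and $E$ denote multiplication by $\sum y_i$ and by $\prod_i(-y_i/u;q)_\infty^{-1}$. Let $\nabla$ and $\sigma^L$ act on $P_\nu$ by $T_\nu$ and $\sigma^{|\nu|}$. Define
$$X=sD^++s^{-1}D^-+p,\qquad \mathsf B=\sigma^L\,\nabla E\,\nabla .$$
By the definition of the binomial coefficients, $B$ is the matrix of $\mathsf B$ in the basis $u^{-|\nu|}P^\circ_\nu$.

**5.1. Lemma.** *$\mathsf B$ commutes with $X$.*

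*Proof:* The commutator of $D^\pm$ with $p$ is $(q^{\pm1}-1)M^\pm$. Now $pP_\nu$ is a combination of the $P_\kappa$ with $\kappa/\nu$ a single box, and adding this box changes the eigenvalue of $D^\pm$ by $(q^{\pm1}-1)(t^{r-1}T_\kappa/T_\nu)^{\pm1}$. Hence
$$M^\pm=t^{\pm(r-1)}\,\nabla^{\pm1}p\,\nabla^{\mp1}.$$
Next, $\tau_iE=E(1+y_i/u)\tau_i$ and $E\tau_i^{-1}=(1+y_i/qu)\tau_i^{-1}E$. So
$$D^+E=E\,(D^++M^+/u),\qquad ED^-=(D^-+M^-/qu)\,E .$$
It follows that $\nabla X\nabla^{-1}=s(D^++M^+/u)+s^{-1}D^-$. Conjugating this by $E$ we get
$$sD^++s^{-1}D^-+M^-/(qus)=sD^++s^{-1}D^-+\sigma^{-1}\nabla^{-1}p\,\nabla .$$
A final conjugation by $\sigma^L\nabla$ returns $X$. ∎

**5.2. Lemma.** *If $pP_\nu=\sum_\kappa\psi_{\kappa\nu}P_\kappa$, then $m_1I_\nu=m_1(\bar\nu)I_\nu+\sum_\kappa\psi_{\kappa\nu}I_\kappa$.*

*Proof:* The polynomial $(m_1-m_1(\bar\nu))I_\nu$ is a combination of the $I_\kappa$ with $|\kappa|\le|\nu|+1$. It vanishes at all $\bar\mu$ with $|\mu|\le|\nu|$, so only terms with $|\kappa|=|\nu|+1$ occur. Their coefficients are found by comparing the homogeneous components of degree $|\nu|+1$. ∎

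*Proof:* (of Theorem 1.2) By the Pieri rule, the series in the $P_\nu$ with $\nu\notin\Lambda$ form an ideal of $\mathcal S$, which is stable under $X$ and $\mathsf B^{\pm1}$. The map $P_\nu\mapsto I_\nu$ identifies the quotient with the functions on $\Lambda$.

By Lemma 5.2, $X$ becomes multiplication by $m_1$, which separates the points of $\Lambda$. So by Lemma 5.1, $\mathsf B$ becomes multiplication by some function $g$. We have
$$gI_\mu=B_{\mu\mu}I_\mu+(\text{a combination of the }I_\kappa\text{ with }\kappa\supsetneq\mu).$$
Evaluating at $\bar\mu$ gives $g(\mu)=B_{\mu\mu}=\theta(\mu)$. Thus $\theta^m$ is the image of
$$\mathsf B^m1=\sum_\nu F_\nu^{(m)}u^{-|\nu|}P^\circ_\nu ,$$
which is the assertion. ∎

*Proof:* (of Theorem 1.3) Insert Theorem 1.2 into Lemma 2.4, and apply Lemma 4.2. This gives
$$J_V(\mathcal K_{l,m})=\sum_{\nu\in\Lambda}F^{(l)}_\nu F^{(m)}_\nu\,\frac{t^{2n(\nu)}}{u^{2|\nu|}(c'_\nu)^2}\,Z_\nu ,$$
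and it remains only to put $u^2=\sigma/q$. ∎

Two specializations of the Cauchy identity ([M], Chapter VI) read
$$\prod_i(y_i;q)_\infty^{-1}=\sum_\nu P^\circ_\nu,\qquad \prod_i(y_i;q)_\infty=\sum_\nu(-1)^{|\nu|}T_\nu P^\circ_\nu .$$
Applying them to $\mathsf B1$ and $\mathsf B^{-1}1$, we obtain the values $F^{(1)}_\nu=(-\sigma)^{|\nu|}T_\nu$ and $F^{(-1)}_\nu=1$ stated in the introduction.

## 6. More on the knot polynomials

We now prove Corollary 1.4 and Theorem 1.5, and record two further consequences.

*Proof:* (of Corollary 1.4) In case A we have $t=q=v^2$, $\sigma=a^2$ with $a=v^N$, and $su=\sigma q^{-r}$. Using $1-y^2=-y\{y\}$, we find
$$(t^r)_\nu(su)_\nu(q^{-k})_\nu(\sigma q^k)_\nu=(-\sigma)^{|\nu|}T_\nu^2\prod_{(i,j)\in\nu}\{v^{r+j-i}\}\{v^{k-j+i}\}\{av^{k+j-i}\}\{av^{-r+j-i}\}.$$
Since the hook lengths sum to $n(\nu)+n(\nu')+|\nu|$, we also have
$$c_\nu c'_\nu=q^{|\nu|+2n(\nu)}\,T_\nu\prod_{(i,j)\in\nu}\{v^{h(i,j)}\}^2 .$$
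So the monomial factors in Theorem 1.3 combine to $(-\sigma)^{-|\nu|}T_\nu^{-1}=1/F^{(1)}_\nu$. This proves the formula at $a=v^N$ for every $N\ge2r$. Both sides are rational functions of $a$, so they agree identically. ∎

*Proof:* (of Theorem 1.5) We use symmetric functions in an infinite alphabet $Y$, and plethystic notation. For Macdonald's scalar product, the basis dual to $P^\circ_\nu$ is
$$t^{-n(\nu)}c_\nu P_\nu[Y]=\widetilde H_\nu[(1-t)Y],$$
where $\widetilde H_\nu$ is the modified Macdonald polynomial with parameters $(q,t^{-1})$. The adjoint of multiplication by $\prod(y_i;q)_\infty^{-1}$ is the substitution $Y\mapsto Y+1/(1-t)$. Hence the operator $\mathsf Tf=f[Y+1]$ satisfies
$$\mathsf T\widetilde H_\kappa=\sum_\nu\binom\kappa\nu\widetilde H_\nu .$$

Let $\widetilde\nabla\widetilde H_\nu=T_\nu\widetilde H_\nu$, let $\varepsilon$ act by $(-1)^d$ in degree $d$, and put $\mathsf B'=\widetilde\nabla\,\varepsilon\mathsf T\varepsilon\,\widetilde\nabla\,\sigma^L$. Then $\mathsf B'\widetilde H_\kappa=\sum_\nu B_{\kappa\nu}\widetilde H_\nu$. So $F^{(m)}_\kappa$ is the constant term of $(\mathsf B')^m\widetilde H_\kappa$.

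Consider the span of the Schur functions over $\mathbb Z[q^{\pm1},t^{\pm1},\sigma^{\pm1}]$. It contains $\widetilde H_\kappa$ by the integrality of the $(q,t)$-Kostka coefficients (see [GHT]). It is stable under $\widetilde\nabla^{\pm1}$ by [BGHT], and it is evidently stable under $\mathsf T^{\pm1}$, $\varepsilon$ and $\sigma^{\pm L}$. The theorem follows. ∎

Let $\Gamma$ be a planar tree with an integer $m_i$ at each vertex. Plumb unknotted annuli with $m_i$ full twists according to $\Gamma$, and suppose that the boundary $\mathcal K_\Gamma$ is a knot. Every two-bridge knot arises in this way from a path, by means of its even continued fraction.

**6.1. Corollary.** *With $\phi$ given by Theorem 1.1, and the sum over all choices of a partition $\mu^i\in\Lambda$ at each vertex,*
$$J_V(\mathcal K_\Gamma)=d_V^{-|\Gamma|}\sum\ \prod_{\text{vertices }i}d_{\mu^i}\,\theta(\mu^i)^{m_i}\prod_{\text{edges }ij}\phi_{\mu^i}(\mu^j).$$

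*Proof:* Choose a root. As in Lemma 2.4, the tangle at a vertex $i$ is $f_i=\theta^{m_i}\prod_j\mathcal Rf_j$, where $j$ runs over the children of $i$. The invariant is $d_V^{-1}\operatorname{tr}_qf_{\rm root}$. Now use
$$(\mathcal Rf)(\mu)=d_V^{-1}\sum_\lambda d_\lambda\,\phi_\lambda(\mu)f(\lambda).\qquad∎$$

Finally, replace the two twists of $\mathcal K_{l,m}$ by loops around the two bands. The resulting link is the Borromean rings, so Lemma 4.2 gives a higher rank form of Habiro's formula [H] for this link.

**6.2. Corollary.** *Let $U,U'$ be arbitrary modules, and write $\chi_U=\sum_\nu a_\nu I_\nu$ and $\chi_{U'}=\sum_\nu a'_\nu I_\nu$ on $\Lambda$. The unnormalized invariant of the zero-framed Borromean rings colored by $V,U,U'$ is $d_V\sum_{\nu\in\Lambda}a_\nu a'_\nu Z_\nu$.* ∎
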